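\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\title{Feasibility of interference alignment for the MIMO interference channel with finite diversity\\ and symbol extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bresler, Cartwright, and Tse characterized the feasibility of vector space alignment in a single time-slot for two families of symmetric MIMO interference channels. We give exact characterizations for strategies that code over $n$ slots. Suppose that each of $K$ users has $M$ transmit and $N$ receive antennas and sends $d$ streams. Once $K$ exceeds an explicit polynomial in $n$ and the antenna ratio, alignment is feasible if and only if $(K+1)d<n(M+N)$, or equality holds and $n$ divides $d$. This holds for constant, block-fading, and independently fading channels. For $M=N$ and two independent slots, the same criterion holds for every $K\geq3$. In these regimes the single-slot bound on the degrees of freedom is unchanged by diversity or symbol extension.

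We also characterize feasibility for three users with any $M$, $N$, and $d$ and any number of independent slots.
\end{abstract}

\section{Introduction}
Users who share a wireless medium interfere with one another. Interference alignment limits the damage by confining the unwanted signals at each receiver to a small subspace. Its value is well understood at two extremes. With unboundedly many independent channel realizations, each of $K$ users can have half of its interference-free degrees of freedom~\cite{CJ}. With one use of a generic channel and $N$ antennas at every node, Bresler, Cartwright, and Tse~\cite{BCT} showed that $d$ streams per user are feasible exactly when $(K+1)d\leq2N$. The whole network then has less than twice the degrees of freedom of one user.

This paper concerns strategies that use a finite number $n$ of time-slots or subcarriers. Comparing variables with equations, as proposed by Yetis et al.~\cite{YGJK}, suggests the bound $(K+1)d\leq n(M+N)$. However, the channel matrices are now block diagonal, so the equations can be dependent. The scheme of~\cite{CJ} exploits such dependencies and violates the bound. Moreover, the equations have solutions that cancel the desired signals along with the interference, so the direct links cannot be ignored.

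Our main result is that, for each $n$, the counting bound is nevertheless exact when there are enough users. To prove it, we attach a space of matrices to each node, so that the number of independent equations is the dimension of a product of two such spaces. For a strategy that reaches the counting bound, this product must be nearly as small as possible. This forces the spaces to be close to modules over a common algebra. A composition series for the algebra then divides the strategy into pieces whose equations can be counted.

Section~\ref{s:model} describes the model, and Section~\ref{s:results} states the results and relates them to earlier work. Necessity is proved in Section~\ref{s:nec} and sufficiency in Section~\ref{s:suf}. Section~\ref{s:concl} records what remains open.

\section{The extended MIMO interference channel}\label{s:model}
There are $K\geq3$ users, with $M$ antennas at each transmitter and $N$ at each receiver. They code over $n$ slots, grouped into $L$ blocks of lengths $T_1,\dots,T_L$, the largest of which is $T$. In a slot of block $\ell$, receiver $i$ observes
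\[
y_i=\sum_{j=1}^K H_{ij}^\ell x_j+z_i ,
\]
where $z_i$ is noise and the matrices $H^\ell_{ij}\in\C^{N\times M}$ are jointly generic. The case $T=1$ is that of independent slots. The case $L=1$ is a symbol extension of a constant channel.

Let $W=\C^n$, let $E_\ell$ be the projection onto the slots of block $\ell$, and let $\cC\subset\End(W)$ be the algebra spanned by the $E_\ell$. The extended channel is $H_{ij}=\sum_\ell H^\ell_{ij}\otimes E_\ell$. We regard receive spaces as spaces of linear functionals. Subspaces $U_j\subset\C^M\otimes W$ and $V_i\subset(\C^N\otimes W)^*$ are \emph{aligned} if
\begin{equation}\label{e:align}
V_iH_{ij}U_j=0\qquad\text{for all } i\neq j .
\end{equation}
They form a \emph{strategy} if, in addition, $\dim U_i=\dim V_i=d_i$ and $H_{ii}$ pairs $V_i$ with $U_i$ nondegenerately for each $i$. The \emph{rate} of a strategy is $\rho=\frac1n\sum_i d_i$. Transposition exchanges transmitters with receivers and $W$ with $W^*$. We refer to this symmetry as reciprocity.

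Alignment is \emph{feasible} if a strategy exists for generic channels. Unless stated otherwise, $d_i=d\geq1$ for all $i$. The channels that admit a strategy form a constructible set defined over $\Q$. Hence alignment is feasible if this set contains a nonempty Euclidean open set. Conversely, if alignment is feasible, then every channel whose entries are algebraically independent over $\Q$ admits a strategy.

Throughout, we write
\[
\sigma=M+N,\qquad \mu=\min(M,N),\qquad \kappa=\sigma/\mu .
\]

\section{Main results}\label{s:results}
We begin with a necessary condition and a sufficient condition, both valid for any number of users.

\begin{theorem}\label{t:nec}
If alignment is feasible with stream numbers $d_1,\dots,d_K\leq d$, then
\[
\sum_i d_i<n(M+N+2Td-2).
\]
\end{theorem}

\begin{theorem}\label{t:suf}
If $n\geq2$, $Td\leq\min(M,N)$, and $(K+1)d<n(M+N)$, then alignment is feasible.
\end{theorem}

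The closest earlier work is that of Sun and Luo~\cite{SL}, who treat the single-beam case $d=1$. For independent slots they show that the best rate lies between $M+N-1$ and $M+N$. Their upper bound is the case $T=d=1$ of Theorem~\ref{t:nec}. Under additional assumptions on the beamformers, it had appeared in~\cite{SBH,BZB}. For multiple beams, single antennas, and $K\geq4$, Li and \"Ozg\"ur~\cite{LO} bound how quickly the rate can approach $K/2$ as the diversity grows.

Our main theorem closes the gap between Theorems~\ref{t:nec} and~\ref{t:suf}, with no assumption on $d$.

\begin{theorem}\label{t:main}
Suppose that $K\geq10^4\kappa^2n^5T^2$. Then alignment is feasible if and only if
\begin{equation}\label{e:crit}
(K+1)d<n(M+N),\qquad\text{or}\qquad (K+1)d=n(M+N)\ \text{ and }\ n\mid d .
\end{equation}
\end{theorem}

For $n=1$, the necessity of~\eqref{e:crit} is due to~\cite{BCT} and~\cite{RLL}. Its sufficiency for $n=1$ was shown for $M=N$ in~\cite{BCT}, for $d$ dividing $M$ and $N$ in~\cite{RLL}, and for $\min(M,N)\geq2d$ in~\cite{RLW}. A randomized test for general single-slot systems is given in~\cite{GBS}.

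The criterion~\eqref{e:crit} does not depend on the division of the slots into blocks. Thus, with many users, $n$ independent channel realizations support exactly as many streams as $n$ repetitions of one realization. In particular, the bound of~\cite{BCT} persists.

\begin{corollary}
If $M=N$ and $K\geq4\cdot10^4n^5T^2$, then the normalized degrees of freedom $Kd/(nN)$ of a feasible system are at most $2K/(K+1)$.
\end{corollary}

The hypothesis on $K$ cannot be removed, or replaced by one that is sublinear in $n$. Take $M=N=T=1$. By~\cite{CJ}, there are $n'$ and $d$ with $5d>2n'$ such that five users can each send $d$ streams in $n'$ slots. Giving disjoint sets of slots to $k$ such groups yields a feasible system with $K=5k$, $n=kn'$, and $Kd>n(M+N)$.

In two cases we need no hypothesis of this kind.

\begin{theorem}\label{t:two}
Let $M=N$ and $n=L=2$. For every $K\geq3$, alignment is feasible if and only if~\eqref{e:crit} holds.
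\end{theorem}

\begin{theorem}\label{t:three}
Let $K=3$ and $T=1$, and assume by reciprocity that $M\leq N$. If $M=N$, then alignment is feasible if and only if~\eqref{e:crit} holds. If $M<N$, then it is feasible if and only if
\begin{equation}\label{e:three}
(2r+1)d\leq n\max\big(rN,(r+1)M\big)\qquad\text{for all integers } r\geq0 .
\end{equation}
\end{theorem}

The case $n=1$ of Theorem~\ref{t:three} is the three-user theorem of~\cite{BCT}, which our proof uses. Three single-antenna users with finite diversity were studied in~\cite{BT}. Wang, Gou, and Jafar~\cite{WGJ} proved an information-theoretic outer bound corresponding to~\eqref{e:three} and attained it by scaling the numbers of antennas. They asked whether extensions over time or frequency can attain it instead. Theorem~\ref{t:three} shows that finitely many independent slots suffice whenever $M\neq N$.

\section{Necessary conditions}\label{s:nec}
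In this section the channel entries are algebraically independent over $\Q$, and $T$ is used only as an upper bound on the block lengths. We write $\td(\cdot)$ for the transcendence degree over $\Q$ of the field generated by the coordinates of the listed objects. The coordinates of a subspace are the ratios of its Pl\"ucker coordinates.

\subsection{Counting independent equations}
Let $\pi_b\colon U_j\to W$ give the signal on transmit antenna $b$. Dually, receive antenna $a$ gives a map $\iota_a\colon W\to V_i^*$. Define
\[
\cU_j=\operatorname{span}\{E_\ell\pi_b\}\subset\Hom(U_j,W),\qquad
\cV_i=\operatorname{span}\{\iota_aE_\ell\}\subset\Hom(W,V_i^*).
\]
A product of spaces always means the span of the products of their elements. Note that $\cV_iW=V_i^*$. The following lemma adapts the counting arguments of~\cite{BCT,RLL}.

\begin{lemma}\label{l:count}
Aligned subspaces satisfy $\sum_{i\neq j}\dim\cV_i\cU_j\leq\td(U,V)$. The inequality is strict unless $(U,V)$ is algebraic over $\Q(H)$.
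\end{lemma}
\begin{IEEEproof}
Condition~\eqref{e:align} reads $\sum_{\ell,a,b}H^\ell_{ij}(a,b)\,\iota_aE_\ell\pi_b=0$. This is a system of linear equations in the entries of the $H_{ij}^\ell$. It has rank $\dim\cV_i\cU_j$ and is defined over $\Q(U,V)$. Therefore
\[
\td(H)\leq\td(H,U,V)\leq\td(U,V)+\td(H)-\sum_{i\neq j}\dim\cV_i\cU_j ,
\]
and the first inequality is strict unless $(U,V)$ is algebraic over $\Q(H)$.
\end{IEEEproof}

We obtain strictness by \emph{rescaling}: multiply the first slot by $z$ at every transmitter and by $z^{-1}$ at every receiver. This preserves alignment and the dimensions of the $\cV_i\cU_j$. Say that a subspace \emph{splits} if it is the sum of a subspace supported on the first slot and one supported on the other slots. A subspace that does not split varies with $z$. So if some $U_j$ or $V_i$ does not split, and $z$ is transcendental over $\Q(H,U,V)$, then Lemma~\ref{l:count} is strict for the rescaled subspaces.

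For a strategy of rate $\rho>0$, put $X=\bigoplus_jU_j$ and $Y=\bigoplus_iV_i^*$, both of dimension $n\rho$. Put
\[
\cU=\bigoplus_j\cU_j\subset\Hom(X,W),\qquad \cV=\bigoplus_i\cV_i\subset\Hom(W,Y),
\]
and
\[
m=\dim\cU,\qquad m'=\dim\cV,\qquad R=\dim\cV\cU=\sum_{i,j}\dim\cV_i\cU_j .
\]
The strategy is \emph{balanced} if $\dim\cV Z\geq\rho\dim Z$ for every subspace $Z\subset W$, and $\dim\cU^{\mathsf T}Z\geq\rho\dim Z$ for every subspace $Z\subset W^*$. The direct links enter through the next lemma. A related induction is used for single beams in~\cite{SL}.

\begin{lemma}\label{l:bal}
From any strategy of positive rate one can obtain a balanced strategy of at least the same rate, without increasing any block length or stream number.
\end{lemma}
\begin{IEEEproof}
Suppose that $\dim\cV Z<\rho\dim Z$. Since $\cV\cC=\cV$, we may replace $Z$ by $\cC Z$. Since $\cV W=Y$, we have $Z\neq W$. The channel descends to $W/Z$, with the same matrices $H^\ell_{ij}$ and with blocks that are no longer than before.

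Let $V_i'\subset V_i$ consist of the functionals that vanish on $\C^N\otimes Z$. Its codimension is $\dim\cV_iZ$. Choose $U_i'\subset U_i$ pairing nondegenerately with $V_i'$. Then $U_i'$ injects into $\C^M\otimes W/Z$, and we obtain a strategy on $W/Z$ with more than $\rho(n-\dim Z)$ streams in total. A failure of the other condition is treated by reciprocity. Each step removes a slot, so the process ends.
\end{IEEEproof}

We use the following result. It combines King's semistability criterion~\cite{King} with the determinantal description of semi-invariants of quivers~\cite{DW,SV}.

\begin{theorem}[\cite{King,DW,SV}]\label{t:blow}
Let $\cV\subset\Hom(W,Y)$ and $\rho=\dim Y/\dim W>0$. Suppose that $\dim\cV Z\geq\rho\dim Z$ for all subspaces $Z\subset W$. Then there is a positive integer $q$ such that $q\rho$ is an integer and $\cV^{\oplus q}\subset\Hom(W,Y^q)$ contains $q\rho$ maps that together give an isomorphism $W^{q\rho}\to Y^q$.
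\end{theorem}

Any multiple of $q$ also works, so for a balanced strategy one $q$ serves for both $\cV$ and $\cU^{\mathsf T}$. Replacing $X,Y,\cU,\cV$ by direct sums of $q$ copies multiplies $\rho,m,m'$ by $q$ and $R$ by $q^2$. After this replacement we can identify $X$ and $Y$ with $W^\rho$. Then $\cU$ is a space of rows of length $\rho$ with entries in $\End(W)$, and it contains every row with one entry $I$ and the others zero. Likewise, $\cV$ is a space of columns containing all such unit columns. We call this the \emph{normal form}. We use it only to prove linear-algebraic statements that are unaffected by taking copies.

The next lemma is in the spirit of the linear versions of Kneser's theorem~\cite{HLX,BL}, in which a small product is explained by a subalgebra.

\begin{lemma}\label{l:alg}
A balanced strategy satisfies $R\geq\rho m$ and $R\geq\rho m'$. Put
\[
e=(R/\rho-m)+(R/\rho-m').
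\]
If $e\leq\rho/2$, then there is an algebra $\cA$ with $\cC\subset\cA\subset\End(W)$ for which the following holds in normal form. Both $\cU$ and $\cA^\rho$ have codimension at most $2e$ in $\cA\cU$, and both $\cV$ and $\cA^\rho$ have codimension at most $2e$ in $\cV\cA$.
\end{lemma}
\begin{IEEEproof}
Work in normal form. For a space $\mathcal S$ of rows or columns, let $\mathcal S_{[l]}$ be the space of $l$th entries of those elements whose later entries vanish. Thus $\dim\mathcal S=\sum_l\dim\mathcal S_{[l]}$. Each $\cU_{[l]}$ and $\cV_{[l]}$ contains $\cC$. Filtering $\cV\cU$ by its last nonzero row, or by its last nonzero column, gives
\begin{equation}\label{e:filter}
R\geq\sum_l\dim\cV_{[l]}\cU\geq\rho m,\qquad
R\geq\sum_l\dim\cV\cU_{[l]}\geq\rho m'.
\end{equation}

For a subspace $\mathcal B\subset\End(W)$ containing $I$, let
\[
\Delta(\mathcal B)=2\dim\mathcal B\cU-m-\rho\dim\mathcal B .
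\]
This is the sum of the codimensions of $\cU$ and $\mathcal B^\rho$ in $\mathcal B\cU$. Define $\Delta'(\mathcal B)$ in the same way from $\cV\mathcal B$. By~\eqref{e:filter},
\[
\sum_l\Delta(\cV_{[l]})\leq\rho e,\qquad \sum_l\Delta'(\cU_{[l]})\leq\rho e .
\]
Choose $\cA$ among the $\cV_{[l]}$ with $\Delta(\cA)\leq e$. We have
\[
\Delta(\cA)=\sum_l\big(2\dim(\cA\cU)_{[l]}-\dim\cU_{[l]}-\dim\cA\big),
\qquad (\cA\cU)_{[l]}\supset\cA\,\cU_{[l]}\supset\cA+\cU_{[l]} .
\]
The summands are non-negative integers, so at least $\rho-e\geq\rho/2$ of them vanish. For each such $l$ we have $\cU_{[l]}=\cA=\cA\,\cU_{[l]}$. Hence $\cA$ is an algebra, and $\frac\rho2\Delta'(\cA)\leq\rho e$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:nec}]
By Lemma~\ref{l:bal}, it is enough to bound the rate of a balanced strategy. Choose a basis of $U_j$ that is generic over $\Q(U_j)$. The resulting precoding matrix has transcendence degree $\td(U_j)+d_j^2$. It is determined by the spaces $E_\ell\cU_j\subset\Hom(\C^{d_j},E_\ell W)$, of dimensions $m_{j\ell}$ say, together with the $M$ elements $\pi_b\in\cU_j$. Therefore
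\begin{equation}\label{e:crude}
\td(U_j)\leq\sum_\ell m_{j\ell}(M+T_\ell d_j-m_{j\ell})-d_j^2
\leq(M+Td-1)\dim\cU_j-d_j^2 .
\end{equation}
The reciprocal bound holds for $V_i$. Since $\dim\cV_j\cU_j\leq d_j^2$, Lemmas~\ref{l:count} and~\ref{l:alg} give
\begin{equation}\label{e:first}
R<(M+Td-1)m+(N+Td-1)m'\leq(\sigma+2Td-2)R/\rho-\mu e .
\end{equation}
As $e\geq0$, it follows that $\rho<\sigma+2Td-2$.
\end{IEEEproof}

\subsection{Many users}
Consider a balanced strategy with $e\leq\rho/2$. Put $\eps=2e$ and take $\cA$ from Lemma~\ref{l:alg}. Choose a composition series $0=W_0\subset W_1\subset\cdots\subset W$ of the $\cA$-module $W$. Let $S_c=W_c/W_{c-1}$ and $n_c=\dim S_c$. Since $W$ is faithful, every simple $\cA$-module occurs among the $S_c$.

Because $\cC\subset\cA$, the channel induces a channel of the same kind on each $S_c$, with $n_c$ slots. Let $U_j^c$ be the image of $U_j\cap(\C^M\otimes W_c)$ in $\C^M\otimes S_c$. Let $V_i^c$ consist of the functionals on $\C^N\otimes S_c$ induced by elements of $V_i$ that vanish on $\C^N\otimes W_{c-1}$. For each $c$ these subspaces are aligned. Their dimensions $u_j^c$ and $v_j^c$ satisfy $\sum_cu_j^c=\sum_cv_j^c=d_j$. Write $\cU_j^c$ and $\cV_i^c$ for the associated spaces of maps, and define
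\[
P_j=\cA\cU_j,\qquad h_j^c=\dim\Hom_\cA(P_j,S_c),\qquad
\Lambda_j^c=\{\lambda\in(U_j^c)^*:S_c\otimes\lambda\subset\cU_j^c\}.
\]

\begin{lemma}\label{l:graded}
For each $c$, the following bounds and their reciprocals hold:
\begin{enumerate}
\item[(a)] $\sum_j(\dim P_j-\dim\cU_j)\leq\eps$;
\item[(b)] $\big|\sum_ju_j^c-\rho n_c\big|\leq T\eps$;
\item[(c)] $h_j^c\geq u_j^c$ for all $j$, and $\sum_j(h_j^c-u_j^c)\leq2T\eps$;
\item[(d)] $\sum_j\operatorname{codim}\Lambda_j^c\leq2T\eps$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Taking $q$ copies multiplies each sum, as well as $\rho$ and $\eps$, by $q$. We may therefore work in normal form. Put $P=\bigoplus_jP_j=\cA\cU$ and $F=\cA^\rho$. Both $\cU$ and $F$ have codimension at most $\eps$ in $P$, which gives~(a).

Let
\[
X_c=\bigoplus_j\big(U_j\cap(\C^M\otimes W_c)\big)=\{x\in X:Px\subset W_c\}.
\]
The condition $Fx\subset W_c$ means that $x\in W_c^\rho$. Since $P$ and $F$ are $\cC$-modules, $P$ is spanned by $F$ and at most $\eps$ further maps, each with values in a single block. So $X_c$ has codimension at most $T\eps$ in $W_c^\rho$. As $X_c/X_{c-1}=\bigoplus_jU_j^c$, this gives~(b).

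Evaluation $x\mapsto(p\mapsto px\bmod W_{c-1})$ embeds $U_j^c$ in $\Hom_\cA(P_j,S_c)$. Also
\[
\sum_jh_j^c\leq\dim\Hom_\cA(F,S_c)+\dim\Hom_\cA(P/F,S_c)\leq\rho n_c+\eps ,
\]
because $F$ is free and $S_c$ is simple. With~(b), this gives~(c).

The natural map $X_c/X_{c-1}\to S_c^\rho$ has kernel of dimension at most $T\eps$. Let $\Lambda$ be the annihilator of this kernel. Every element of $P$ induces a map $X_c/X_{c-1}\to S_c$. By Burnside's theorem $\cA$ acts on $S_c$ as all of $\End(S_c)$, so the maps induced by $F$ form $S_c\otimes\Lambda$. The maps induced by $\cU$ form $\bigoplus_j\cU_j^c$. This space therefore meets $S_c\otimes\Lambda$ in a $\cC$-submodule of codimension at most $\eps$. The submodule is cut out by at most $\eps$ linear forms, each supported on one block. For such a form to vanish on $S_c\otimes\lambda$ is at most $T$ conditions on $\lambda\in\Lambda$. This gives~(d).
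\end{IEEEproof}

\begin{IEEEproof}[Proof of necessity in Theorem~\ref{t:main}]
Write $n_0$ for the original number of slots, so that $K\geq10^4\kappa^2n_0^5T^2$ and $T\leq n_0$. Suppose that alignment is feasible and that $(K+1)d\geq n_0\sigma$. We must show that equality holds and that $n_0\mid d$. Since $K\geq4n_0T$, Theorem~\ref{t:nec} gives
\begin{equation}\label{e:dsmall}
1\leq d\leq2n_0\kappa\mu/K .
\end{equation}
Pass to a balanced strategy with $n\leq n_0$ slots, stream numbers $d_j\leq d$, and rate $\rho\geq Kd/n_0$. Put $\delta=\rho/K$. Then
\begin{equation}\label{e:over}
d/n_0\leq\delta\leq d,\qquad \rho+\delta\geq(K+1)d/n_0\geq\sigma .
\end{equation}
Since $R\leq(n\rho)^2$, inequality~\eqref{e:first} gives $\mu e\leq3Td\,n^2\rho$. By~\eqref{e:dsmall}, $e/\rho\leq6\kappa Tn_0^3/K\leq1/2$. Thus Lemma~\ref{l:graded} applies.

\emph{Step 1: the users are loaded almost equally in each factor.}
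Let $\Lambda_i'^c\subset(V_i^c)^*$ be the reciprocal of $\Lambda_j^c$. The space $\cV_i^c\cU_j^c$ contains both $(V_i^c)^*\otimes\Lambda_j^c$ and $\Lambda_i'^c\otimes(U_j^c)^*$. Its codimension is thus at most $\operatorname{codim}\Lambda_i'^c\cdot\operatorname{codim}\Lambda_j^c$. Apply Lemma~\ref{l:count} on $S_c$, bounding the transcendence degree by the dimension of the product of Grassmannians. By~(d),
\begin{equation}\label{e:chi}
\chi_c:=\sum_ju_j^c(n_cM-u_j^c)+\sum_iv_i^c(n_cN-v_i^c)-\sum_{i\neq j}v_i^cu_j^c\geq-4T^2\eps^2 .
\end{equation}
Write $u_j^c=n_c\delta+x_j^c$ and $v_j^c=n_c\delta+y_j^c$. Then $\sum_{c,j}x_j^c=\sum_{c,j}y_j^c=0$, so the linear terms cancel in the expansion
\[
\sum_c\frac{\chi_c}{n_c}=n\rho(\sigma-\rho-\delta)
-\sum_c\frac{(\sum_jx_j^c)(\sum_jy_j^c)}{n_c}
-\sum_{c,j}\frac{(x_j^c)^2+(y_j^c)^2-x_j^cy_j^c}{n_c}.
\]
The first term on the right is non-positive by~\eqref{e:over}. The second has absolute value at most $nT^2\eps^2$ by~(b). Using~\eqref{e:chi} and $x^2+y^2-xy\geq(x^2+y^2)/2$, we obtain
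\begin{equation}\label{e:var}
\sum_{c,j}\frac{(x_j^c)^2+(y_j^c)^2}{n_c}\leq10nT^2\eps^2 .
\end{equation}

Put $g_j=\max_ch_j^c/n_c$. Induction along a composition series shows that
\begin{equation}\label{e:hom}
\dim\Hom_\cA(P_j,Q)\leq g_j\dim Q
\end{equation}
for every finite-dimensional $\cA$-module $Q$. Moreover,
\[
|g_j-\delta|\leq\Big(\sum_c(x_j^c)^2/n_c\Big)^{1/2}+\sum_c(h_j^c-u_j^c).
\]
By Cauchy--Schwarz, \eqref{e:var}, and~(c), and since $K\geq6n$,
\begin{equation}\label{e:gamma}
\sum_j|g_j-\delta|\leq\sqrt{10Kn}\,T\eps+2nT\eps\leq\gamma,\qquad\text{where }\gamma=4\sqrt{Kn}\,T\eps .
\end{equation}
The same estimates hold at the receivers.

\emph{Step 2: a sharper count for the whole strategy.}
Let $\Bbbk$ be the algebraic closure of $\Q(\cA)$ in $\C$. Since $\cA=\bigoplus_{\ell,\ell'}E_\ell\cA E_{\ell'}$, we have
\[
\td(\cA)\leq\sum_{\ell,\ell'}(T_\ell T_{\ell'})^2/4\leq n^2T^2/4 .
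\]
Put $p_j=\dim P_j$ and $m_j=\dim\cU_j$. Identify $U_j$ with $\C^{d_j}$ by a basis that is generic over $\Bbbk(U_j)$. We specify the precoding matrix in three stages.

First, $P_j$ is a point of the $\Bbbk$-variety of $p_j$-dimensional $\cA$-submodules of $\Hom(\C^{d_j},W)$. The tangent space at this point is contained in $\Hom_\cA(P_j,\Hom(\C^{d_j},W)/P_j)$. By~\eqref{e:hom}, $P_j$ has transcendence degree at most $g_j(nd_j-p_j)$ over $\Bbbk$. Second, the subspace $\cU_j\subset P_j$ contributes at most $m_j(p_j-m_j)\leq nd(p_j-m_j)$. Third, the elements $\pi_b\in\cU_j$ contribute at most $Mm_j$. Hence
\[
\td_\Bbbk(U_j)\leq Mm_j+nd(p_j-m_j)+g_j(nd_j-p_j)-d_j^2 .
\]
We sum over $j$, using~(a), \eqref{e:gamma}, $0\leq nd_j-p_j\leq nd$, and $\sum_jd_j^2\geq(n\rho)^2/K=\delta\sum_jnd_j$. With $p=\sum_jp_j$, the result is
\[
\td_\Bbbk(U)\leq Mm-\delta p+nd(\eps+\gamma).
\]
Reciprocally, with $P_i'=\cV_i\cA$ and $p'=\sum_i\dim P_i'$,
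\[
\td_\Bbbk(V)\leq Nm'-\delta p'+nd(\eps+\gamma).
\]

Next, $\cV_j\cU_j$ lies in the image of $P_j'\otimes_\cA P_j$, whose dual is $\Hom_\cA(P_j,(P_j')^*)$. By~\eqref{e:hom} and~\eqref{e:gamma},
\[
\sum_j\dim\cV_j\cU_j\leq\sum_jg_j\dim P_j'\leq\delta p'+nd\gamma .
\]
Combining these bounds with Lemma~\ref{l:count} and $p\geq m$ gives
\[
R\leq n^2T^2/4+(M-\delta)m+Nm'+nd(2\eps+3\gamma).
\]
By Lemma~\ref{l:alg} and~\eqref{e:over},
\[
(M-\delta)m+Nm'\leq(\sigma-\delta)R/\rho-(\mu-\delta)e\leq R-(\mu-d)e .
\]
Therefore
\[
\mu e\leq\frac{n^2T^2}4+de\big(1+4n+24n^{3/2}T\sqrt K\big)
\leq\frac{n^2T^2}4+25n^{3/2}T\sqrt K\,de .
\]
By~\eqref{e:dsmall}, the last term is at most $50\kappa n_0^{5/2}TK^{-1/2}\mu e\leq\mu e/2$. Using~\eqref{e:dsmall} again, and $\kappa\geq2$, we conclude that
\begin{equation}\label{e:tiny}
\eps\leq\frac{n^2T^2}{\mu}\leq\frac{2\kappa n_0^3T^2}{K}\leq\frac1{10^4n_0^2}.
\end{equation}

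\emph{Step 3: integrality.}
By~\eqref{e:var} and~\eqref{e:tiny}, each of the integers $u_j^1$ and $v_j^1$ differs from $n_1\delta$ by less than $1/2$. They are therefore all equal to one integer $k$. By~(b), $|Kk-\rho n_1|<1/n$. Since $n\rho$ is an integer, $k=n_1\delta>0$. By~(d), every $\Lambda_j^1$ has codimension zero. Thus $\cU_j^1=\Hom(U_j^1,S_1)$ and $\dim\cV_i^1\cU_j^1=k^2$. Lemma~\ref{l:count} on $S_1$ now gives
\[
0\leq\chi_1=Kkn_1(\sigma-\rho-\delta).
\]
Comparing with~\eqref{e:over}, we find that $\chi_1=0$, $\delta=d/n_0$, and $(K+1)d=n_0\sigma$.

Finally, every nonzero $x\in U_1^1$ satisfies $\cU_1^1x=S_1$. If $n_1\geq2$, then $U_1^1$ does not split, and rescaling gives $\chi_1>0$. Hence $n_1=1$, and $d/n_0=k$ is an integer.
\end{IEEEproof}

\subsection{Two independent slots}
\begin{IEEEproof}[Proof of necessity in Theorem~\ref{t:two}]
Suppose that a strategy exists and that $\tau=(K+1)d/4-N\geq0$. Let $a_j$ and $b_j$ be the dimensions of the subspaces of $U_j$ supported on the first and on the second slot, respectively. Define $a_i'$ and $b_i'$ likewise for $V_i$. Nondegeneracy of the direct links gives
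\begin{equation}\label{e:direct}
a_i+b_i'\leq d,\qquad b_i+a_i'\leq d .
\end{equation}
Bases adapted to these subspaces show that $\dim\cV_i\cU_j=d^2-a_jb_i'-b_ja_i'$. The first inequality in~\eqref{e:crude} becomes
\[
\td(U_j)\leq d(2N-d)-a_j(N-d+a_j)-b_j(N-d+b_j).
\]
Thus Lemma~\ref{l:count} yields
\begin{equation}\label{e:twocount}
0\leq-4Kd\tau-\psi(a,b')-\psi(b,a'),
\end{equation}
where
\[
\psi(x,y)=\sum_i\big((N-d)(x_i+y_i)+x_i^2+x_iy_i+y_i^2\big)-\sum_ix_i\sum_iy_i .
\]
For either pair $(x,y)$, let $s$ be the average of the $x_i+y_i$, so that $0\leq s\leq d$. We have $x_i^2+x_iy_i+y_i^2\geq\frac34(x_i+y_i)^2$ and $\sum x_i\sum y_i\leq K^2s^2/4$. Hence
\[
\psi(x,y)\geq Ks\Big(\frac{(K-3)(d-s)}4-\tau\Big)\geq-Kd\tau ,
\]
and the first inequality is strict unless $x=y$. So~\eqref{e:twocount} forces $\tau=0$ and $a=b'$, and it holds with equality. By rescaling, all the $U_j$ and $V_i$ must split, that is, $a_i+b_i=a_i'+b_i'=d$. Then~\eqref{e:direct} holds with equality, and $d=a_i+b_i'=2a_i$ is even.
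\end{IEEEproof}

\section{Sufficient conditions}\label{s:suf}
\subsection{Three users}
When $M$ and $N$ are far enough apart, independent slots are equivalent to additional antennas. For $K=3$, the hypothesis of the next proposition is just $M\neq N$.

\begin{proposition}\label{p:rigid}
Let $T=1$ and $M^2+N^2>(K-1)MN$. Then alignment is feasible over $n$ slots if and only if it is feasible in one slot with $nM$ transmit and $nN$ receive antennas.
\end{proposition}
\begin{IEEEproof}
By a theorem of Kac~\cite{Kac}, under this hypothesis $GL_M\times GL_N$ has a dense orbit on $(K-1)$-tuples of $N\times M$ matrices. Let $(A_1,\dots,A_{K-1})$ lie in that orbit. The tangent map $(\xi,\eta)\mapsto(\eta A_k-A_k\xi)_k$ is then surjective. The dense orbit is unique, so it contains $(\omega^kA_k)_k$ for every $\omega\neq0$. Writing $\omega^kA_k=BA_kB'$ with $B,B'$ invertible shows that $(\xi,\eta)\mapsto(\omega^k\eta A_k-A_k\xi)_k$ is also surjective.

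Define cross channels $G_{j+k,j}=A_k$, with indices modulo $K$. A discrete Fourier transform in $j$ turns the map $(\xi_j,\eta_i)\mapsto(\eta_iG_{ij}-G_{ij}\xi_j)_{i\neq j}$ into the direct sum of the maps above over all $\omega$ with $\omega^K=1$. This map is therefore surjective, and so is the corresponding map for $G\otimes I_n$. Consequently both $G$ and $G\otimes I_n$ have dense orbits under changes of basis at the nodes. In both systems of the statement, we may thus assume that the cross channels are $G\otimes I_n$. For the $n$-slot system, the change of basis is made slot by slot.

The single-slot system is feasible exactly when $G\otimes I_n$ admits aligned subspaces of dimension $d$, because its direct channels are unstructured and generic. It remains to make such subspaces work with block diagonal direct channels. Apply a generic $g\in GL_n$ at all transmitters and $g^{-1}$ at all receivers. This preserves alignment. The dimension of the projection of $U_i$ onto a set $J$ of slots is a submodular function of $J$. Since $g$ is generic, it depends only on $|J|$. It is therefore concave in $|J|$, and so at least $d|J|/n$. The same holds for $V_i$.

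Lov\'asz~\cite{Lov} showed that the largest rank in the span of rank-one matrices $v_ku_k^{\mathsf T}$ is
\[
\min_I\big(\dim\langle u_k:k\in I\rangle+\dim\langle v_k:k\notin I\rangle\big).
\]
The possible direct links are spanned by the matrices $\iota_aE_t\pi_b$, which have rank at most one. For any $I$ and any slot $t$, either the first span contains all the $E_t\pi_b$ or the second contains all the $\iota_aE_t$. A generic direct link thus has rank at least $\min_J\big(d|J|/n+d(n-|J|)/n\big)=d$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:three}]
For $M<N$, combine Proposition~\ref{p:rigid} with the case $n=1$, proved in~\cite{BCT}.

Let $M=N$. The six cross links form a cycle. By changing bases slot by slot, we can make five of them the identity and the sixth a diagonal matrix $D$ with distinct nonzero entries. Alignment requires $2d\leq nN$.

If $2d=nN$, then all the $U_j$ and $V_i^\perp$ equal one $D$-invariant subspace, which is a coordinate subspace. If it has $k_t$ coordinates in slot $t$, then a direct link has rank at most $\sum_t\min(k_t,N-k_t)$. So $N$ must be even, or equivalently $n\mid d$. In that case, taking $k_t=N/2$ gives a strategy.

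If $2d<nN$, we use the construction of~\cite{CJ}. Let $\mathbf 1$ be the all-ones vector, and let every $U_j$ be spanned by $D^k\mathbf 1$ for $0\leq k<d$. The interference lies in the span of $D^k\mathbf 1$ for $0\leq k\leq d$. Since $2d+1\leq nN$, the Vandermonde determinant shows that this span meets $D^{d+1}U_j$ trivially. The direct channel $D^{d+1}$ therefore works, and so does a generic one.
\end{IEEEproof}

\subsection{Any number of users}
As in~\cite{RLL,GBS}, we find one solution at which the alignment equations have a surjective differential. The choice of a minimal obstruction, and the count that follows it, are modeled on Schofield's treatment of general quiver representations~\cite{Sch}.

\begin{IEEEproof}[Proof of Theorem~\ref{t:suf}]
We prove at the same time the known case $n=1$, $2d\leq\mu$, $(K+1)d\leq\sigma$ of~\cite{RLW}. Put $h=\sum_\ell T_\ell^2-1$.

In block $\ell$, divide the first $T_\ell d$ antennas of every node into groups of size $d$, indexed by the slots of that block. In slot $t$, each transmitter sends its $d$ symbols on group $t$ and each receiver reads group $t$. The receiver adds its readings over all slots.

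For slots $s,t$ in the same block, let $C_{ij}^{st}$ be the $d\times d$ channel from group $t$ to group $s$. Place the channels from the ungrouped transmit antennas to all the receive groups side by side in a matrix $\alpha_{ij}$, with $d$ rows and $nM-(h+1)d$ columns. Reciprocally, form $\beta_{ij}$, with $nN-(h+1)d$ rows and $d$ columns. Our subspaces are aligned exactly when $\sum_tC_{ij}^{tt}=0$ for all $i\neq j$. Let $\mathcal H_0$ be the linear space of such cross channels. On $\mathcal H_0$, the entries of $\alpha$, of $\beta$, and of the $h$ families $C^{st}$ with $(s,t)\neq(1,1)$ are independent coordinates.

The differential of the alignment equations with respect to the transmit and receive matrices has components
\[
\alpha_{ij}\xi_j+\eta_i\beta_{ij}+\sum_{s,t}\big(C_{ij}^{st}\xi_j^{st}+\eta_i^{st}C_{ij}^{st}\big),\qquad i\neq j,
\]
where all the $\xi$ and $\eta$ are free. It fails to be surjective exactly when there is a nonzero family $\phi=(\phi_{ij})_{i\neq j}$ of $d\times d$ matrices with
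\begin{equation}\label{e:stress}
\sum_i\phi_{ij}\alpha_{ij}=0,\quad\sum_i\phi_{ij}C_{ij}^{st}=0,\quad
\sum_j\beta_{ij}\phi_{ij}=0,\quad\sum_jC_{ij}^{st}\phi_{ij}=0 .
\end{equation}
Let $I_j$ be the sum over $i$ of the column spaces of the $\phi_{ij}$, and put $p_j=\dim I_j$. Let $q_i$ be the dimension of the sum over $j$ of their row spaces. Put $p=\sum_jp_j$ and $q=\sum_iq_i$. Among the nonzero solutions of~\eqref{e:stress}, choose $\phi$ with $p$ minimal.

Suppose that $d\times d$ matrices $\xi_j,\eta_i$ satisfy $\xi_j\phi_{ij}=\phi_{ij}\eta_i$ for all $i\neq j$. Then $\xi_j$ preserves $I_j$. Let $\lambda$ be an eigenvalue of $\xi_j$ on some nonzero $I_j$. The family $(\xi_j-\lambda)\phi_{ij}=\phi_{ij}(\eta_i-\lambda)$ solves~\eqref{e:stress} and has smaller $p$, so it is zero. The space of such $(\xi,\eta)$ therefore has dimension $1+d\sum_j(d-p_j)+d\sum_i(d-q_i)$. It follows that the map $(\xi,\eta)\mapsto(\xi_j\phi_{ij}-\phi_{ij}\eta_i)$ has rank $d(p+q)-1$. The transpose of this map gives the conditions in~\eqref{e:stress} on one family $C^{st}$. Hence each $\phi$ with this rank imposes
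\[
(nM-d)p+(nN-d)q-h
\]
independent linear conditions on $\mathcal H_0$.

The families $\phi$ with given $p_j$ and $q_i$, taken up to scale, form a set of dimension at most
\[
\sum_jp_j(d-p_j)+\sum_iq_i(d-q_i)+\sum_{i\neq j}p_jq_i-1 .
\]
So the channels that have a minimal solution with these $p_j,q_i$ lie in a set of codimension at least $f-h+1$ in $\mathcal H_0$, where
\[
f=Ap+Bq+\sum_jp_j^2+\sum_iq_i^2-\sum_{i\neq j}p_jq_i,\qquad A=nM-2d,\quad B=nN-2d .
\]

We claim that $f\geq h$. By hypothesis $A,B\geq0$ and $A+B\geq(K-3)d$. Thus
\[
Ap_j+Bq_i+p_j^2+q_i^2\geq(K-3)d\min(p_j,q_i)+2p_jq_i\geq(K-1)p_jq_i .
\]
Summing over $i\neq j$ gives $f\geq0$, which settles the case $n=1$. For $n\geq2$ we have $A+B>(K-3)d$, and by symmetry we may assume that $A\geq1$. The same argument with $A-1$ in place of $A$ gives $f\geq p$, which suffices if $p\geq h$. Suppose that $1\leq p<h$. Since $n\mu\geq nTd\geq(h+1)d$, we have $A,B\geq h-1$. Hence $f\geq hp+hq-pq\geq h$, and the claim is proved.

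The differential is therefore surjective at a generic point of $\mathcal H_0$. Choose direct channels with $\sum_tC_{ii}^{tt}=I$, so that our subspaces form a strategy. By the implicit function theorem, every nearby channel also has a strategy.
\end{IEEEproof}

\begin{IEEEproof}[Proof of sufficiency in Theorems~\ref{t:main} and~\ref{t:two}]
Assume~\eqref{e:crit}. In Theorem~\ref{t:main} we have $Td\leq\kappa nT\mu/K\leq\mu/2$. In Theorem~\ref{t:two} we have $T=1$, $n=2$, and $d\leq N$. In both cases $Td\leq\mu$ and $2d/n\leq\mu$. If $n\mid d$, use the single-slot result with $d/n$ streams in each slot. Otherwise $n\geq2$ and $(K+1)d<n(M+N)$, so Theorem~\ref{t:suf} applies.
\end{IEEEproof}

\section{Conclusion}\label{s:concl}
For a fixed number of slots and sufficiently many users, counting variables and equations decides the feasibility of symmetric alignment, apart from a divisibility condition on the boundary. We have not determined how many users are needed. For independent slots and $M=N$, the threshold grows at least linearly in $n$ and at most as $n^5$. We also do not know whether, for fixed $K\geq4$ and $n$, the criterion~\eqref{e:crit} holds for all sufficiently large $M=N$. Theorem~\ref{t:two} confirms this for two independent slots.

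\end{document}
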